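# Optimal black-box privatization of approximation algorithms

Claude

*Autonomous unpublished manuscript*

## Abstract

Tětek showed that an approximation algorithm that costs $T(\tau)$ at accuracy $\tau$ can be made $\varepsilon$-differentially private with error $\rho$ at cost about $T(\varepsilon\rho)$. He also extended this to $k$ adaptive queries when the error is subexponential. We improve both results.

For $T(\tau)\propto\tau^{-\alpha}$ with $\alpha>1$, we answer $k$ adaptive queries with maximum error $\rho$ at expected cost $O(\varepsilon\,T(\varepsilon\rho/k))$ and worst-case cost $O(T(\varepsilon\rho/k))$. We assume only a first moment bound on the error. Both costs are optimal among black-box transformations.

For a single run with subexponential error, we determine the optimal maximum error up to an absolute constant. We also show that $p$ bounded moments suffice for $k$ queries to one run if and only if $p>k$, which settles a conjecture of Tětek.

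## 1. Introduction

### 1.1 Setting

Datasets carry a symmetric neighbour relation $\sim$, and queries $x$ come from a countable set. The true answer $g(D,x)\in\mathbb R$ has sensitivity $\Delta$, meaning that $|g(D,x)-g(D',x)|\le\Delta$ whenever $D\sim D'$.

A *run* of an algorithm $A$ on $D$ draws a secret seed $r$ and then supplies $A_r(D,x)$ for each query asked. A sketch is the typical example. Write
$$R=R(D,x)=A_r(D,x)-g(D,x).$$
Hypotheses on $R$ are required for each fixed pair $(D,x)$. The errors of one run at different queries may be arbitrarily dependent.

An analyst asks $k$ adaptive queries $x_1,\dots,x_k$ and receives answers $y_1,\dots,y_k$.

- A mechanism is *$\varepsilon$-DP* if, for every analyst and all $D\sim D'$, the two laws of the transcript are within a factor $e^\varepsilon$.
- It is *$(\rho,\beta)$-accurate* if $\Pr[\max_i|y_i-g(D,x_i)|>\rho]\le\beta$ for every analyst and every $D$.

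Throughout, $0<\varepsilon\le1$, $0<\beta\le1/3$, and
$$K=k+\ln(4/\beta).$$
We call $R$ *$\sigma$-subexponential* if $\mathbb E e^{|R|/\sigma}\le3$. The tail bound $\Pr[|R|\ge t]\le 2e^{-t/\Delta_2}$ used in [1] implies this with $\sigma=2\Delta_2$. As in [1], mechanisms use exact real arithmetic.

### 1.2 Previous results

The best general results we know for pure privacy are Tětek's [1].

- His main theorem adds Laplace noise to one run with $\sigma$-subexponential error. This answers $k$ adaptive queries with $\varepsilon$-DP and maximum error $O(k\log(k/\beta)(\Delta+\sigma)/\varepsilon)$.
- For $k=1$, a bounded moment of order $p>1$ suffices for privacy.
- Suppose a run at accuracy $\tau$ costs $T(\tau)$, and put $L=\log(k/\beta)$. Then error $\rho$ costs $T(\Theta(\varepsilon\rho/(kL)))$ in the subexponential case. With only a first moment bound, his one-query result and composition give $O(kL)$ times this cost.

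He conjectured that a fixed number of moments cannot support arbitrarily many queries to one run, and asked how many moments are needed. He also asked whether unbiasedness improves the constants, and whether subgaussian errors permit Gaussian noise that grows as $\sqrt k$.

Blocki, Grigorescu, Mukherjee and Zhou [2] independently gave a transformation that also covers relative error. Gogate, Tomashevsky and Zhou [3] treat continual release. Both likewise run the base algorithm at an accuracy proportional to $\varepsilon$. When exact answers are available, maximum error $O(K\Delta/\varepsilon)$ is achievable, by Steinke and Ullman [4].

### 1.3 New results

Put $\Phi_p(u)=(1+u/p)^p$, so that $\Phi_p(u)\le e^u$ for $u\ge0$.

**Theorem 1 (one run).** Let $p>k$ be real, and suppose $\mathbb E\,\Phi_p(|R|/\sigma)\le3$. Set $b=(\Delta+4\sigma)/\varepsilon$. If also $p\ge2$ and $|\mathbb ER|\le\mu$, one may instead set
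$$b=\frac{\Delta+2\mu}{\varepsilon}+\frac{7\sigma}{\sqrt\varepsilon}.$$
Draw $Y\in\mathbb R^k$, independently of $r$, with density
$$f(y)\propto\Big(k+\sum_{i=1}^k\Big|\frac{y_i}{pb}\Big|^p\Big)^{-1}.\tag{1}$$
Then answering the $i$-th query by $A_r(D,x_i)+Y_i$ is $\varepsilon$-DP and $(\rho_p,\beta)$-accurate, where
$$\rho_p=k^{1/p}\,p\,b\,(4/\beta)^{1/(p-k)}.$$

There are two main cases.

- **Subexponential error.** The hypothesis holds for every $p$. Taking $p=K$ gives $\rho_K\le e^{1+1/e}Kb\le4Kb$. So under Tětek's hypothesis, the factor $k\log(k/\beta)$ improves to $k+\log(1/\beta)$. For unbiased algorithms, $\sigma/\varepsilon$ also improves to $\sigma/\sqrt\varepsilon$.
- **Finitely many moments.** By Minkowski's inequality, the hypothesis holds if $\|R\|_p\le\sigma$. For constant $\beta$, already $p=k+1$ gives maximum error $O(k(\Delta+\sigma)/\varepsilon)$.

The next theorem goes below the cost $T(\varepsilon\rho)$. Cost means the total time, space or query cost of the runs.

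**Theorem 2 (cost).** Let $\rho>0$ satisfy $\rho\ge10K\Delta/\varepsilon$. Suppose that for every $\tau\in(0,\rho]$ there is an algorithm $A^\tau$ with $\mathbb E|A^\tau(D,x)-g(D,x)|\le\tau$, one run of which costs at most $T(\tau)$. Put
$$\tau_0=\frac{\varepsilon\rho}{960K},\qquad J=\lceil\log_2(16K/\varepsilon)\rceil.$$
There is an $\varepsilon$-DP, $(\rho,\beta)$-accurate mechanism for $k$ adaptive queries with
$$\text{expected cost}\le\varepsilon\sum_{j=0}^J(j+2)\,2^j\,T(2^j\tau_0),$$
$$\text{worst-case cost}\le\sum_{j=0}^J(\varepsilon2^j+4j+5)\,T(2^j\tau_0).$$
It chooses its runs before seeing the data or the queries, so one-pass streaming algorithms remain one-pass.

In particular, suppose $T(\tau)\le T_0(\rho/\tau)^\alpha$, so that $T_0$ bounds the non-private cost.

- For fixed $\alpha>1$, the expected cost is $O(T_0K^\alpha/\varepsilon^{\alpha-1})$ and the worst-case cost is $O(T_0K^\alpha/\varepsilon^{\alpha})$.
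- For $\alpha=1$, the expected cost is $O(T_0K\log^2(K/\varepsilon))$. The previous bound was linear in $1/\varepsilon$.

Privacy here concerns the transcript. The random choice of runs must stay secret, like the seeds, so the realized cost is not released.

For lower bounds, a *wrapper* is a mechanism that sees $D$ only through the answers of runs on $D$. It may choose its runs adaptively. It must be private and accurate for every neighbour relation, function and algorithm satisfying the stated hypotheses. The mechanisms of [1] described above, and ours, are wrappers.

**Theorem 3 (optimality).** Let $\varepsilon\le1/8$, and consider $\varepsilon$-DP, $(\rho,\beta)$-accurate wrappers for $k$ fixed queries.

**(a)** Suppose the only promise on the error is $\|R\|_p\le\sigma$, where $\sigma>0$. If $mp\le k$, no wrapper using at most $m$ runs achieves any finite $\rho$.

**(b)** Suppose $|R|\le\sigma$ and $|\mathbb ER|\le\mu\le\sigma$. Every one-run wrapper has
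$$\rho\ge\frac K{60}\max\Big\{\frac{\Delta+\mu}{\varepsilon},\frac{\sigma}{\sqrt\varepsilon}\Big\}.$$

**(c)** Suppose $\Delta=0$, the values of $g$ lie in $[0,30\rho]$, and each $A^\tau$ is deterministic with error at most $\tau$. Let a run cost $T(\tau)$, with $T$ nonincreasing. On some input, every wrapper has expected cost at least
$$\int_\varepsilon^{1/4}T(4u\rho/k)\,du\ \ge\ \varepsilon\,T(8\varepsilon\rho/k).$$
Its worst-case cost is at least $T(8\varepsilon\rho/k)$.

Part (a) with $m=1$ rules out every additive noise when $p\le k$. Hence **$p>k$ is the exact moment threshold**. Part (b) shows that the subexponential case of Theorem 1 is optimal in all six parameters $k,\beta,\varepsilon,\Delta,\mu,\sigma$. Part (c) shows that both costs in Theorem 2 are optimal when $T(\tau)\propto\tau^{-\alpha}$, $\alpha>1$ and $\ln(1/\beta)=O(k)$. For $\alpha=1$, logarithmic gaps remain in the expected cost.

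For the common case $\alpha=2$ with constant $\beta$, the costs in units of $T_0$ are:

| | Error hypothesis | Expected cost | Worst-case cost |
|---|---|---|---|
| [1] | subexponential | $O(k^2\log^2(2k)/\varepsilon^2)$ | same |
| [1] with composition | first moment | $O(k^3\log^3(2k)/\varepsilon^2)$ | same |
| Theorem 2 | first moment | $O(k^2/\varepsilon)$ | $O(k^2/\varepsilon^2)$ |
| Theorem 3(c) | deterministic | $\Omega(k^2/\varepsilon)$ | $\Omega(k^2/\varepsilon^2)$ |

Finally, we answer the Gaussian question. As usual, $(\varepsilon,\delta)$-DP allows an additive $\delta$ in the probability of each event.

**Theorem 4.** Suppose $\mathbb Ee^{R^2/\sigma^2}\le2$, and let $0<\delta<1$. Adding independent $N(0,s^2)$ noise to $k$ adaptive answers of one run is $(\varepsilon,\delta)$-DP for
$$s=\sqrt{3k}\,(\sigma+2\Delta)\Big(1+\frac{2\ln(4/\delta)}{\varepsilon}\Big).$$

### 1.4 Ideas taken from earlier work

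Comparing a mechanism with the one that uses exact answers is the strategy of [1]. Rapoport, Cohen and Stemmer [5] use a related comparison in adaptive data analysis. For $k=1$, the density (1) is the noise of Nissim, Raskhodnikova and Smith [6]. The use of medians to gain moments follows Larsen, Pagh and Tětek [7].

Randomly chosen accuracy levels appear in the unbiased estimators of Rhee and Glynn [8]. Hopkins et al. [9] obtained an analogous saving in expected cost for replicability. Packing lower bounds go back to Hardt and Talwar [10]. Vander Woude et al. [11] apply the Brunn–Minkowski inequality to rounding schemes.

## 2. Proof of Theorem 1

The reciprocal of the density (1) is a sum of one-variable functions. This reduces $k$ dependent errors to a single error, with no loss.

**Lemma 5.** Let $h:\mathbb R\to(0,\infty)$ be measurable, and let $f(y)=C/\sum_{i=1}^k h(y_i)$ with $C>0$. Let $R_1,\dots,R_k$ have any joint law. Suppose that for all $i$, all $z\in\mathbb R$ and both signs,
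$$\mathbb E\Big[\Big(\frac{h(z-R_i)}{h(z)}\Big)^{\pm1}\Big]\le e^\eta.\tag{2}$$
Then for all $y\in\mathbb R^k$,
$$e^{-\eta}f(y)\le\mathbb Ef(y_1-R_1,\dots,y_k-R_k)\le e^\eta f(y).$$

*Proof.* Put $\pi_i=h(y_i)/\sum_jh(y_j)$ and $w_i=h(y_i-R_i)/h(y_i)$. The $\pi_i$ are deterministic and sum to one. The ratio to be bounded is $\mathbb E[1/\sum_i\pi_iw_i]$. Using the convexity of $1/w$ twice,
$$e^{-\eta}\le\frac1{\sum_i\pi_i\mathbb Ew_i}\le\mathbb E\frac1{\sum_i\pi_iw_i}\le\sum_i\pi_i\,\mathbb E\frac1{w_i}\le e^\eta.\qquad\square$$

From now on $h(z)=1+|z/(pb)|^p$, so $f$ is the density (1). The function $h^{1/p}$ is at least $1$ and is $1/(pb)$-Lipschitz, by the triangle inequality in $\ell_p^2$. Hence
$$\Big(\frac{h(z-w)}{h(z)}\Big)^{\pm1}\le\Phi_p(|w|/b)\qquad\text{for all }z,w\in\mathbb R.\tag{3}$$

In polar coordinates for the $\ell_p$ norm, the variable $\|Y\|_{\ell_p}/(k^{1/p}pb)$ has density proportional to $w^{k-1}/(1+w^p)$ on $(0,\infty)$. This is integrable because $p>k$. Therefore, for $v\ge1$,
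$$\Pr[\|Y\|_\infty>k^{1/p}pb\,v]\le\frac{\int_v^\infty w^{k-1-p}\,dw}{\frac12\int_1^\infty w^{k-1-p}\,dw}=2v^{-(p-k)}.\tag{4}$$

The noise is easy to sample. Take independent $G_0\sim\mathrm{Gamma}(1-k/p)$ and $G_1,\dots,G_k\sim\mathrm{Gamma}(1/p)$, together with independent uniform signs. The vector with coordinates $\pm(G_i/G_0)^{1/p}$ has density proportional to
$$\int_0^\infty e^{-s(1+\sum_i|z_i|^p)}\,ds=\Big(1+\sum_i|z_i|^p\Big)^{-1}.$$
Multiplying this vector by $k^{1/p}pb$ gives $Y$.

The next lemma handles adaptivity. Its extra noise $U$ is needed in Section 3.

**Lemma 6.** Suppose every $R(D,x)$ satisfies (2), and $2\eta+\Delta/b\le\varepsilon$. Let $U\in[-S,S]^k$ have a fixed law and be independent of $r$, $Y$ and the analyst's coins. Then answering by $A_r(D,x_i)+Y_i+U_i$ is $\varepsilon$-DP and $(\rho_p+S,\beta)$-accurate.

*Proof.* It suffices to prove both claims conditionally on $U=u$ and on the analyst's coins. Then $x_i$ is a function of $y_1,\dots,y_{i-1}$. Write $x(y)$ for the resulting list of queries, and apply $A_r$ and $g$ to it coordinatewise.

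For fixed $r$, the map $y\mapsto y-u-A_r(D,x(y))$ shifts each coordinate by a function of the earlier ones. It is therefore a bijection, and it preserves Lebesgue measure by Fubini's theorem. So the answers have density
$$\varphi_D(y)=\mathbb E_r\,f\big(y-u-A_r(D,x(y))\big).$$
Likewise, the mechanism that answers $g(D,x_i)+Y_i+u_i$ has density
$$\varphi^*_D(y)=f\big(y-u-g(D,x(y))\big).$$

At a fixed $y$ the queries are fixed, so Lemma 5 gives $e^{-\eta}\varphi_D^*\le\varphi_D\le e^\eta\varphi^*_D$. For $D\sim D'$, apply Lemma 5 to deterministic shifts of size at most $\Delta$. By (3), this gives $\varphi_D^*\le e^{\Delta/b}\varphi^*_{D'}$. Thus
$$\varphi_D\le e^{2\eta+\Delta/b}\varphi_{D'}\le e^\varepsilon\varphi_{D'}.$$

Under $\varphi_D^*$, the maximum error exceeds $\rho_p+S$ with probability at most $\beta/2$, by (4). Under $\varphi_D$, this probability is at most $e^\eta\beta/2\le\beta$. $\square$

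We now prove Theorem 1 by applying Lemma 6 with $U=0$. Both choices of $b$ satisfy $b\ge\sigma$.

**The first choice of $b$.** Since $\Phi_p$ is convex and $\Phi_p(0)=1$, we have $\mathbb E\Phi_p(|R|/b)\le1+2\sigma/b$. By (3), condition (2) holds with $\eta=2\sigma/b$. Then $2\eta+\Delta/b=\varepsilon$.

**The second choice of $b$.** Let $\Psi(u)=\Phi_p(u)-1-u$. For $p\ge2$, the function $\Psi''$ is nondecreasing and at least $1/2$ on $[0,\infty)$. Hence
$$\frac{\Psi(u)}{u^2}=\int_0^1(1-s)\Psi''(su)\,ds$$
is nondecreasing and at least $1/4$.

Fix $z$ and a sign, and put $\psi(w)=(h(z-w)/h(z))^{\pm1}$. Direct differentiation gives $|h'|\le h/b$ and $0\le h''\le h/b^2$. It follows that $|\psi'(0)|\le1/b$ and $\psi''\le2\psi/b^2$.

Write $u=|w|/b$, and consider the remainder $\psi(w)-1-\psi'(0)w$.

- If $u\le1$, Taylor's theorem and (3) bound it by $eu^2$.
- If $u>1$, then (3) bounds it by $\Psi(u)+2u\le\Psi(u)+2u^2$.

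In both cases it is at most $11\Psi(u)$. Therefore
$$\mathbb E\psi(R)\le1+\frac\mu b+11\frac{\sigma^2}{b^2}\,\mathbb E\Psi(|R|/\sigma)\le1+\frac\mu b+\frac{22\sigma^2}{b^2}.$$
So (2) holds with $\eta=\mu/b+22\sigma^2/b^2$. Since $\sigma/b\le\sqrt\varepsilon/7$,
$$2\eta+\frac\Delta b\le\frac{\Delta+2\mu+7\sigma\sqrt\varepsilon}{b}=\varepsilon.\qquad\square$$

## 3. Proof of Theorem 2

We first build a chain of estimates whose finest member is accurate enough for Lemma 6. We then sample this member plus uniform noise exactly, while rarely computing the member itself.

Set
$$p=K,\qquad b=\frac{\rho}{5K},\qquad S=Kb,$$
and for $0\le j\le J$ set
$$t_j=\frac{2^j\varepsilon b}{16},\qquad n_j=\Big\lceil\frac{4t_j}b\Big\rceil+2j+2.$$
Then $t_j/12=2^j\tau_0$, $\ S\le t_J<2S$, and $\Delta/b\le\varepsilon/2$.

### 3.1 A consistent chain of estimates

*Level $j$* consists of $2n_j-1$ independent runs of $A^{t_j/12}$. Fix $(D,x)$, write $g=g(D,x)$, and let $a_j$ be the median answer at level $j$.

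If the median has error above $vt_j$, then at least $n_j$ of the runs do. By Markov's inequality, for $v\ge1$,
$$\Pr[|a_j-g|>vt_j]\le\binom{2n_j-1}{n_j}(12v)^{-n_j}\le(ev)^{-n_j}.\tag{5}$$

Put $\hat a_J=a_J$. For $j=J-1,\dots,0$, let $\hat a_j$ be the point of $[\hat a_{j+1}-t_j,\ \hat a_{j+1}+t_j]$ closest to $a_j$. Thus $\hat a_j$ depends only on levels $j,\dots,J$. Whatever the runs return,
$$|\hat a_j-\hat a_{j+1}|\le t_j=t_{j+1}-t_j,\qquad\text{and hence}\qquad|\hat a_0-\hat a_j|\le t_j.\tag{6}$$

**Lemma 7.** $\mathbb E\,\Phi_p(|\hat a_0-g|/b)\le1+\varepsilon/4$.

*Proof.* Call level $j$ *bad* if $|a_j-g|>t_j$. We claim that if none of the levels $j,\dots,J$ is bad, then $|\hat a_j-g|\le t_j$.

This is clear for $j=J$. For $j<J$, induction gives $|\hat a_{j+1}-g|\le2t_j$. So the interval defining $\hat a_j$ contains a point $z\in[g-t_j,g+t_j]$. The point $\hat a_j$ lies between $a_j$ and $z$, which proves the claim.

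Now split $\mathbb E[\Phi_p(|\hat a_0-g|/b)-1]$ according to the largest bad level.

*No level is bad.* The contribution is at most $e^{t_0/b}-1\le2t_0/b$.

*The largest bad level is $j<J$.* By the claim and (6), $|\hat a_0-g|\le2t_{j+1}=4t_j$. Use (5) and the inequality $e^u-1\le ue^u$. These cases together contribute at most
$$\sum_{j<J}e^{-n_j}\,\frac{4t_j}b\,e^{4t_j/b}\le\frac{4t_0}b\sum_{j\ge0}2^je^{-2j-2}=\frac{4}{e^2-2}\cdot\frac{t_0}b\le\frac{t_0}b.$$

*Level $J$ is bad.* Put $W=|a_J-g|/t_J$, so $W>1$ in this case. By (6), $|\hat a_0-g|\le2Wt_J$, and hence
$$\Phi_p(|\hat a_0-g|/b)\le W^pe^{2t_J/b}.$$
Since $n_J\ge4p$, integrating (5) gives
$$\mathbb E[W^p;\,W>1]\le\frac{n_J}{n_J-p}\,e^{-n_J}\le\tfrac43e^{-n_J}.\tag{7}$$
The contribution is therefore at most $\frac43e^{-2J-2}\le2^{-J}=t_0/t_J\le t_0/b$.

The total is at most $4t_0/b=\varepsilon/4$. $\square$

Regard $\hat a_0$ as one algorithm whose seed consists of the seeds of all the runs. By Lemma 7 and (3), its error satisfies (2) with $\eta=\varepsilon/4$.

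Put $s_j=\max(S-t_j,0)$, and let $U_1,\dots,U_k$ be independent and uniform on $(-s_0,s_0)$. By Lemma 6, the mechanism
$$y_i=\hat a_0(D,x_i)+U_i+Y_i\tag{8}$$
is $\varepsilon$-DP. It is $(\rho,\beta)$-accurate, because $\rho_K+S\le5Kb=\rho$.

### 3.2 Sampling (8) cheaply

For each query, define the open intervals
$$I_j=(\hat a_j-s_j,\ \hat a_j+s_j).$$
By (6), they are nested:
$$I_0\supseteq I_1\supseteq\dots\supseteq I_J=\varnothing.$$
The shell $I_j\setminus I_{j+1}$ has length $2(s_j-s_{j+1})$, which does not depend on the data, the query or the seeds. Locating this shell requires only levels $j,\dots,J$. We can therefore choose the shell first and compute afterwards.

**The mechanism.**

1. Draw $Y$ from (1). Independently, draw i.i.d. indices $\ell_1,\dots,\ell_k\in\{0,\dots,J-1\}$ with $\Pr[\ell_i=j]=(s_j-s_{j+1})/s_0$.
2. Execute only the levels $j\ge\min_i\ell_i$.
3. On query $x_i$, compute $I_{\ell_i}$ and $I_{\ell_i+1}$. Draw $Z_i$ uniformly from $I_{\ell_i}\setminus I_{\ell_i+1}$, and answer $Z_i+Y_i$.

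**Its transcript has the law of (8).** Imagine that all levels are executed, which changes no answer. Condition on all seeds, on $Y$ and on the analyst's coins.

The variables $Z_1,\dots,Z_{i-1}$ determine $x_i$, and they are independent of $\ell_i$. Given them, each shell is chosen with probability proportional to its length. So $Z_i$ is uniform on $I_0$.

Hence the variables $U_i=Z_i-\hat a_0(D,x_i)$ are i.i.d. uniform on $(-s_0,s_0)$, and they are independent of everything we conditioned on. This is exactly (8), so privacy and accuracy follow.

**Its cost.** Put $\xi_j=4t_j/b=\varepsilon2^j/4$. Level $j$ has at most $2\xi_j+4j+5$ runs, each costing at most $T(2^j\tau_0)$. This gives the worst-case bound.

Since $s_0\ge S/2$, a level $j<J$ is executed with probability at most
$$k\Pr[\ell_1\le j]=k\,\frac{s_0-s_{j+1}}{s_0}\le\frac{4kt_j}S\le\xi_j.$$
The bound $\xi_j$ also holds for $j=J$, because $\xi_J\ge1$. So the expected number of runs at level $j$ is at most
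$$\min(1,\xi_j)\,(2\xi_j+4j+5)\le\xi_j(4j+7)\le\varepsilon2^j(j+2).$$
Summing over $j$ proves Theorem 2. $\square$

### 3.3 Two extensions

**No moment assumption.** Suppose that $g$ lies in a known interval of length $M$, and assume only that $\Pr[|A^\tau-g|>\tau]\le1/3$. Then Theorem 2 holds with a constant factor in the cost, plus $O(K\log(2+M/\rho))$ further runs at accuracy $\Theta(\rho)$.

To prove this, clip all answers to the known interval. Take medians of a constant number of runs to reduce the failure probability to $1/12$. Then (5) holds for $v=1$. Larger $v$ were used only in (7). Now $W\le5M/\rho$, so increasing $n_J$ by $\lceil p\ln(1+5M/\rho)\rceil$ restores the last bound in (7), with the old value of $n_J$ on its right side.

**Relative error.** Suppose that $g\in[0,M]$, $\Delta>0$ and $\rho\le1/2$, and that $A^\tau$ is a $(1\pm\tau)$-approximation with probability $2/3$. We use the standard logarithmic change of variable, with $\Lambda=10K\Delta/(\varepsilon\rho)$.

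The function $\ln(g+\Lambda)$ has sensitivity at most $\Delta/\Lambda=\varepsilon\rho/(10K)$. Its range has length $\ln(1+M/\Lambda)$, and $A^{\tau/2}$ yields an estimate of it to within $\tau$. Apply the previous extension, and return $e^{y_i}-\Lambda$.

With probability at least $1-\beta$, every answer has error at most $2\rho\,g(D,x_i)+20K\Delta/\varepsilon$. So the saving in expected cost also applies to the relative approximations studied in [2].

## 4. Proof of Theorem 3

The queries are fixed, so true values, run answers and outputs are vectors in $\mathbb R^k$. Let $P_\theta$ be the wrapper's output law when every run returns $\theta$. Let $B_\theta=\theta+[-\rho,\rho]^k$. Accuracy gives
$$P_\theta(B_\theta)\ge1-\beta\ge2/3.$$

We use one observation repeatedly. Suppose two behaviours of the algorithm are admissible for true values at $\ell_\infty$-distance at most $\Delta$. They can then be assigned to two neighbouring datasets, so the two output laws are within a factor $e^\varepsilon$.

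### Part (a)

Let $v$ be a nonzero point of the lattice $\max(3\rho,\sigma)\,\mathbb Z^k$. Consider the algorithm that returns $v$ with probability $(\sigma/\|v\|_\infty)^p$ and returns $0$ otherwise. It is admissible for the true value $0$.

Conditionally on all $m$ runs returning $v$, the output has law $P_v$. Hence
$$P_0(B_v)\ge\tfrac23e^{-\varepsilon}(\sigma/\|v\|_\infty)^{mp}.$$
The cubes $B_v$ are disjoint, so the left sides sum to at most one. The right sides have infinite sum when $mp\le k$, because $\mathbb Z^k$ has at least $n^{k-1}$ points of $\ell_\infty$-norm $n$. This contradiction holds for every finite $\varepsilon$. $\square$

### Part (b)

Suppose that $P_{\theta'}\le e^\gamma P_\theta$ whenever $\|\theta-\theta'\|_\infty\le d$, where $d>0$ and $0<\gamma\le1$. The cubes $B_\theta$ for $\theta\in\{-3\rho,0,3\rho\}^k$ are disjoint. Each of these centres is reached from $0$ in $\lceil3\rho/d\rceil$ steps of length at most $d$. So
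$$\beta\ge\tfrac23(3^k-1)\,e^{-\gamma\lceil3\rho/d\rceil}\ge(4/3)^k\,e^{-1-3\gamma\rho/d}.$$
For $k\ge1$ and $\beta\le1/3$, we have $k\ln(4/3)+\ln(1/\beta)-1\ge K/10$. Therefore
$$\rho\ge\frac{Kd}{30\gamma}.\tag{9}$$

Moving the true value by up to $\Delta$ and adding a deterministic error of up to $\mu$ is admissible. So (9) applies with $d=\Delta+\mu$ and $\gamma=\varepsilon$, which gives the first bound.

For the second bound, let $\|v\|_\infty\le\sigma$. Returning $\theta+v$ or $\theta-v$ with equal probability is admissible for $\theta$. Since there is only one run,
$$P_{\theta+v}+P_{\theta-v}\le2e^\varepsilon P_\theta.$$
Let $\lambda\in[1,2e^\varepsilon]$ be the least constant such that $P_{\theta+v}\le\lambda P_\theta$ for all such $\theta$ and $v$. Then $P_{\theta-v}\ge P_\theta/\lambda$, so minimality gives $\lambda\le2e^\varepsilon-1/\lambda$. Consequently
$$1+\tfrac12\ln^2\lambda\le\cosh(\ln\lambda)\le e^\varepsilon\le1+2\varepsilon.$$
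Thus (9) applies with $d=\sigma$ and $\gamma=2\sqrt\varepsilon$. $\square$

### Part (c)

Fix $0<t\le\rho/k$. Let $q(\theta)$ be the probability that the wrapper makes a run with $\tau<t$ when all runs return $\theta$. We prove that, for $\theta$ uniform on $[0,30\rho]^k$,
$$\mathbb E\,q(\theta)\ge\frac{kt}{4\rho}-\varepsilon.\tag{10}$$

**A grid.** Fix $z\in[0,t)^k$, and let $G=(z+t\mathbb Z^k)\cap[0,30\rho]^k$. Write $N(\theta)=\theta+t\{-1,0,1\}^k$. For $E\subseteq G$, put
$$E^\circ=\{\theta:N(\theta)\subseteq E\}.$$
The grid has at least $29\rho/t$ points in each direction, so
$$|G^\circ|\ge\Big(1-\frac{2kt}{29\rho}\Big)|G|.\tag{11}$$

**Cheap executions force overlap.** Suppose all runs return $\theta$. Let $\nu_\theta$ be the output measure restricted to executions that make no run with $\tau<t$. Its mass is $1-q(\theta)$.

Take $\theta\in G^\circ$ and $\theta'\in N(\theta)$. Consider the algorithm that returns $\theta$ for $\tau\ge t$ and $\theta'$ for $\tau<t$. It is admissible for the true value $\theta'$, and the resulting output law dominates $\nu_\theta$. Hence $\nu_\theta\le e^\varepsilon P_{\theta'}$.

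Let $\varphi_\theta$ be the density of $P_\theta$ with respect to $\omega=\sum_{\theta\in G}P_\theta$. For $\theta\in G^\circ$, we obtain
$$\int\min_{\theta'\in N(\theta)}\varphi_{\theta'}\,d\omega\ \ge\ e^{-\varepsilon}(1-q(\theta))\ \ge\ 1-q(\theta)-\varepsilon.\tag{12}$$

**Accuracy limits overlap.** The Brunn–Minkowski inequality states that
$$\operatorname{vol}(X+X')^{1/k}\ge\operatorname{vol}(X)^{1/k}+\operatorname{vol}(X')^{1/k}$$
for nonempty compact $X,X'\subset\mathbb R^k$.

If $E^\circ\ne\varnothing$, let $X$ be the union of the cubes of side $t$ centred at points of $E^\circ$, and let $X'=[-t,t]^k$. Then $X+X'$ is covered by the cubes of side $t$ centred at points of $E$. So $|E|^{1/k}\ge|E^\circ|^{1/k}+2$. In all cases, therefore,
$$|E|-|E^\circ|\ge F(|E|),\qquad\text{where }F(v)=v-(v^{1/k}-2)_+^k.$$

The function $F$ is nondecreasing, and $F(v)/v$ is nonincreasing. Any cube $B_y$ contains at most $(3\rho/t)^k$ grid points. Hence, for every $y$,
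$$|E|-|E^\circ|\ge F(|E\cap B_y|)\ge\kappa\,|E\cap B_y|,\tag{13}$$
where
$$\kappa=1-\Big(1-\frac{2t}{3\rho}\Big)^k\ge(1-e^{-2/3})\frac{kt}\rho\ge0.48\,\frac{kt}\rho.$$

Apply (13) to $E=\{\theta\in G:\varphi_\theta(y)>s\}$. Integrate over $s>0$, and then over $y$ with respect to $\omega$. Since $\theta\in B_y$ exactly when $y\in B_\theta$, this gives
$$\sum_{\theta\in G^\circ}\int\min_{\theta'\in N(\theta)}\varphi_{\theta'}\,d\omega\ \le\ |G|-\kappa\sum_{\theta\in G}P_\theta(B_\theta)\ \le\ \big(1-\tfrac23\kappa\big)|G|.$$

Combining this with (11) and (12),
$$\frac1{|G|}\sum_{\theta\in G}q(\theta)\ge\Big(0.32-\frac2{29}\Big)\frac{kt}\rho-\varepsilon\ge\frac{kt}{4\rho}-\varepsilon.$$
Multiplying by $|G|$ and integrating over $z$ proves (10).

**The cost.** Let $\tau_{\min}$ be the smallest accuracy parameter used on the uniformly random input. By (10),
$$\Pr[\tau_{\min}<4u\rho/k]\ge u-\varepsilon\qquad\text{for }\varepsilon<u\le1/4.$$
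So the $(u-\varepsilon)$-quantile of $\tau_{\min}$ is at most $4u\rho/k$. Whenever a run is made, the cost is at least $T(\tau_{\min})$. Integrating over these quantiles gives the stated integral, and restricting it to $u\le2\varepsilon$ gives $\varepsilon T(8\varepsilon\rho/k)$.

Finally, taking $u=2\varepsilon$ shows that the cost is at least $T(8\varepsilon\rho/k)$ with positive probability. $\square$

## 5. Proof of Theorem 4

Fix $D\sim D'$ and the analyst's coins. Put $\bar\sigma=\sigma+2\Delta$ and $a=1+2\ln(4/\delta)/\varepsilon$, so that $s^2=3ka^2\bar\sigma^2$.

Let $P_D$ and $P_{D'}$ be the two transcript laws. Let $Q$ be the transcript law when the answers are $g(D,x_i)+sZ_i$, with independent standard normals $Z_i$.

Take $D^*\in\{D,D'\}$. For each fixed $x$, convexity of $e^{u^2}$ gives
$$\mathbb E_r\exp\big((A_r(D^*,x)-g(D,x))^2/\bar\sigma^2\big)\le\frac{\sigma}{\bar\sigma}\cdot2+\frac{2\Delta}{\bar\sigma}\,e^{1/4}\le2.\tag{14}$$

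Draw a transcript from $Q$ and an independent seed $r$. Define
$$R_i=A_r(D^*,x_i)-g(D,x_i),\qquad H=\sum_i\frac{R_iZ_i}s,\qquad V=\sum_i\frac{R_i^2}{s^2}.$$
The likelihood ratio is $L=dP_{D^*}/dQ=\mathbb E_r\,e^{H-V/2}$. For $u=\pm a$, the Jensen and Cauchy–Schwarz inequalities give
$$\mathbb E_QL^u\le\mathbb Ee^{uH-uV/2}\le\big(\mathbb Ee^{2uH-2u^2V}\big)^{1/2}\big(\mathbb Ee^{(2u^2-u)V}\big)^{1/2}.$$

The first expectation on the right equals $1$, because $R_i$ is determined by $r$ and $Z_1,\dots,Z_{i-1}$. For the second, note that
$$(2u^2-u)V\le3a^2V=\frac1k\sum_i\frac{R_i^2}{\bar\sigma^2}.$$
The queries under $Q$ are independent of $r$, so convexity and (14) bound this expectation by $2$. Hence $\mathbb E_QL^{\pm a}\le\sqrt2$.

By Markov's inequality, both $P_{D^*}(L>e^{\varepsilon/2})$ and $Q(L<e^{-\varepsilon/2})$ are at most
$$\delta'=\sqrt2\,e^{-(a-1)\varepsilon/2}=\sqrt2\,\delta/4.$$
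Use the first bound with $D^*=D$ and the second with $D^*=D'$. For every event $E$,
$$P_D(E)\le e^{\varepsilon/2}Q(E)+\delta'\le e^\varepsilon P_{D'}(E)+(1+e^{1/2})\delta'\le e^\varepsilon P_{D'}(E)+\delta.\qquad\square$$

## References

1. J. Tětek. Additive noise mechanisms for making randomized approximation algorithms differentially private. APPROX/RANDOM 2024. arXiv:2211.03695.
2. J. Blocki, E. Grigorescu, T. Mukherjee, S. Zhou. How to make your approximation algorithm private. APPROX/RANDOM 2023. arXiv:2210.03831.
3. N. Gogate, K. Tomashevsky, S. Zhou. A simple black-box framework for differentially private continual release on data streams. arXiv:2611.39229, 2026.
4. T. Steinke, J. Ullman. Between pure and approximate differential privacy. *Journal of Privacy and Confidentiality* 7(2), 2016.
5. E. Rapoport, E. Cohen, U. Stemmer. Tight bounds for answering adaptively chosen concentrated queries. arXiv:2507.13700, 2025.
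6. K. Nissim, S. Raskhodnikova, A. Smith. Smooth sensitivity and sampling in private data analysis. STOC 2007.
7. K. G. Larsen, R. Pagh, J. Tětek. CountSketches, feature hashing and the median of three. ICML 2021.
8. C.-H. Rhee, P. W. Glynn. Unbiased estimation with square root convergence for SDE models. *Operations Research* 63(5), 2015.
9. M. Hopkins, R. Impagliazzo, D. Kane, S. Liu, C. Ye. Replicability in high dimensional statistics. FOCS 2024. arXiv:2406.02628.
10. M. Hardt, K. Talwar. On the geometry of differential privacy. STOC 2010.
11. J. Vander Woude, P. Dixon, A. Pavan, J. Radcliffe, N. V. Vinodchandran. Geometry of rounding: near optimal bounds and a new neighborhood Sperner's lemma. arXiv:2304.04837, 2023.
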